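\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\SAG}{\mathsf{SAG}}
\newcommand{\SSD}{\mathsf{SSD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Dual}{\mathsf{D}(\mathbb{T})}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
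\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}

\title{Homotopy canonicity for synthetic mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synthetic algebraic geometry and synthetic Stone duality extend homotopy type theory by axioms that have no reduction rules and contradict classical logic. We prove that both systems satisfy homotopy canonicity: every closed term of the type of natural numbers is provably equal to a numeral. The same holds for homotopy type theory with dependent choice, and for the duality axiom of any finite algebraic theory. The proof glues the syntax to a higher sheaf topos whose site combines algebras with infinite syntactic contexts.
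\end{abstract}

\section{Introduction}

Synthetic mathematics develops a subject inside homotopy type theory ($\HoTT$)~\cite{Book}, starting from a few axioms about its basic objects. Synthetic algebraic geometry~\cite{CCH}, which builds on work of Kock and Blechschmidt~\cite{Ble}, postulates a local ring over which all functions on affine schemes are polynomial. Synthetic Stone duality~\cite{CCGM} postulates a similar duality for countably presented Boolean algebras, together with dependent choice. A duality axiom for distributive lattices is used in simplicial type theory~\cite{GWB}. These systems are meant to be constructive, so a natural number defined in one of them should be computable. However, evaluation stops when it meets an axiom.

Coquand, H\"ofer, and Sattler~\cite{CHS} address this problem semantically, by building higher sheaf models of duality in a constructive metatheory. Such a model evaluates a closed term $t:\N$ to a number $n$. It does not follow that the theory proves $t=\bar n$, or that a second model returns the same number. The missing property is \emph{homotopy canonicity}: every closed term of type $\N$ is provably equal to a numeral.

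Voevodsky conjectured this property for the univalence axiom. Shulman~\cite{Shu15} proved a truncated case, Kapulkin and Sattler~\cite{KS} announced a full proof, and Bocquet~\cite{Boc} gave a constructive one. For cubical type theory, see~\cite{Hub,CHuS}. To our knowledge, homotopy canonicity was not known in the presence of duality or of dependent choice.

The usual method, gluing along global sections, meets two obstacles here. First, it also proves the disjunction property, which fails for the synthetic systems. Synthetic algebraic geometry proves that $2$ or $3$ is invertible, without proving either disjunct. Synthetic Stone duality even proves the noncomputable principle LLPO. Second, to validate dependent choice one has to turn an infinite sequence of terms, chosen in the metatheory, into a single term. We overcome both obstacles.

\subsection{Contributions}

Our results concern $\HoTT$ with univalence as an axiom. No cubical structure is added to the syntax.
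\begin{itemize}
\item We prove homotopy canonicity for synthetic algebraic geometry and for synthetic Stone duality, each with its full list of axioms (Theorem~\ref{thm:canonicity}).
\item We prove it for the three axioms of~\cite{CHS}, for finitely presented algebras over any finite algebraic theory, with or without dependent choice. This includes $\HoTT$ with dependent choice alone.
\item We show which witnesses can be extracted from proofs of mere existence (Theorem~\ref{thm:witnesses}). We also show that every definable function on an affine scheme over $\mathbb Z$ is provably a polynomial with integer coefficients.
\item As a tool, we glue an arbitrary small contextual model of $\HoTT$ along a left exact $\infty$-functor, obtaining a strict model with a strict projection (Theorem~\ref{thm:gluing}).
\end{itemize}
The scope has three limits. Our metatheory is classical, unlike that of~\cite{CHS,Boc}. Our higher inductive types compute up to identification. We do not treat the modal operators of~\cite{GWB}.

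\subsection{Syntax and geometry in one site}

A \emph{stage} is a context $X$, an algebra $B$, and an interpretation of the elements of $B$ as terms over $X$. We glue the syntax to sheaves on stages. The algebra specifies which terms count as values, and the context records what has been proved about them. As in~\cite{CHS}, spectra turn out to be locally representable, and duality follows.

Contexts may be infinite. This lets us adjoin a new sequence together with infinitely many equations prescribing its values at numerals. By compactness, the extension is conservative as soon as each finite part is. We use this for dependent choice and, less directly, for local choice over Stone spaces.

The gluing formulas go back to Freyd and, for dependent types, to~\cite{Shu15,KHS}. Gluing along a nerve is familiar from normalization proofs such as~\cite{SA}. Conservative extensions were used to treat dependent choice in set theory by Friedman and \v{S}\v{c}edrov~\cite{FS}, and weak existence properties in the presence of LLPO were studied by Rathjen and Swan~\cite{RS}. Two recent preprints~\cite{Mar,IL} announce an equivalence between models of $\HoTT$ and elementary $\infty$-toposes. This may give another route to a gluing theorem, but we do not use it.

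\subsection{Outline}

Section~\ref{sec:prelim} fixes the type theory and the results we import. Section~\ref{sec:setup} presents a left exact $\infty$-functor by a strict functor into a model category. Section~\ref{sec:glued} builds the glued model. Section~\ref{sec:stages} introduces stages. Section~\ref{sec:applications} verifies the synthetic axioms and deduces canonicity.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC with arbitrarily large inaccessible cardinals, and follow~\cite{HTT} for $\infty$-categories. We write $\bN$ for the set of natural numbers, $\N$ for the type, and $\bar n$ for a numeral. Inside type theory, $=$ denotes the identity type.

\subsection{Models of type theory}

A model of \emph{Martin-L\"of type theory} is a category with families whose types form an increasing union $\Ty_0\subseteq\Ty_1\subseteq\cdots$. Each level is closed under $1$, $\Sigma$, $\Pi$, $\Id$, and $\N$. These have their judgmental computation rules, and the first three have $\eta$-rules. There are universes $\U_n\in\Ty_{n+1}$ whose terms in context $\Gamma$ correspond naturally to $\Ty_n(\Gamma)$.

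An \emph{axiom} is a constant inhabiting a closed proposition, subject to no equations. We obtain $\HoTT$ by adding function extensionality, univalence, and pushouts. The last of these says, for $n\le m$, that each span in $\U_n$ has a cocone in $\U_n$ that is universal among types in $\U_m$. Truncations and set quotients are then definable~\cite{Rij}. An axiom that quantifies over types is always assumed for each universe.

Each theory we consider has an initial model, its \emph{syntax}. This model is \emph{contextual}: its contexts are finite lists of types.

\subsection{The $\infty$-category of a model}

Let $\cS$ be a contextual model of $\HoTT$, and let $\cS_\infty$ be the localization of its category of contexts at the equivalences. We use the following facts; see~\cite{AKL,Kap} and~\cite[\S7.5--7.6]{Cis}.

The $\infty$-category $\cS_\infty$ is locally cartesian closed. The localization preserves the empty context and pullbacks of projections $\Gamma.A\to\Gamma$. It takes $\Sigma$-types to composites, $\Pi$-types to dependent products, and identity types to diagonals. Every object over $\Gamma$ is equivalent to some $\Gamma.A$, and the homotopy classes of its sections are the terms of $A$ up to provable equality.

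In a locally cartesian closed $\infty$-category, a family over $U$ satisfies the univalence axiom exactly when, for each $Z$, pullback identifies $\Map(Z,U)$ with a full subgroupoid of the groupoid of objects over $Z$~\cite{GK}. We then say that $U$ \emph{classifies} these objects.

\subsection{Universes of simplicial presheaves}

Let $\cM$ be the category of simplicial presheaves on a small simplicial category, with the injective model structure. It is a presheaf $1$-topos, and its cofibrations are the monomorphisms. Call a map \emph{$\kappa$-small} if its fibers have cardinality less than $\kappa$.

A map $\widetilde U\to U$ has \emph{realignment} for a class of maps if the following holds. Given $X\to Y$ in the class and a monomorphism $Y_0\to Y$, every pullback square from $X|_{Y_0}\to Y_0$ to $\widetilde U\to U$ extends to one from $X\to Y$.

\begin{theorem}[Shulman~\cite{Shu19}, Stenzel~\cite{Ste}]\label{thm:shulman}
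For each sufficiently large inaccessible $\kappa$, there is a $\kappa$-small fibration $\widetilde U\to U$ in $\cM$, with fibrant base, that has realignment for $\kappa$-small fibrations. In the $\infty$-topos presented by $\cM$, it classifies the relatively $\kappa$-compact maps.
\end{theorem}

\section{Setup}\label{sec:setup}

This section describes the gluing at the level of $\infty$-categories and prepares its strictification. We make two standing assumptions.

\begin{assumption}
$\cS$ is a small contextual model of $\HoTT$.
\end{assumption}

\begin{assumption}\label{ass:site}
$\cK$ is a small $\infty$-category with finite limits and a Grothendieck topology, and $F_0:\cS_\infty\to\cK$ preserves finite limits.
\end{assumption}

Write $y$ for the Yoneda embedding and $\mathbf a:\PSh(\cK)\to\cE$ for sheafification. The functor $F=\mathbf a yF_0:\cS_\infty\to\cE$ is left exact.

\subsection{The higher setup}\label{sec:higher}

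An object $Z$ of the Artin gluing $\Gl=\cE\downarrow F$ consists of an \emph{open part} $Z_o\in\cS_\infty$, a \emph{closed part} $Z_c\in\cE$, and a map $Z_c\to FZ_o$. Finite limits, pushouts, and equivalences are determined componentwise. So are images, because $F$ preserves monomorphisms. A map is therefore surjective, meaning that its image is everything, exactly when both of its parts are.

An object $A$ over $Z$ amounts to an object $A_o$ over $Z_o$ and a family $A^*$ over $Z_c\times_{FZ_o}FA_o$, whose total space is $A_c$. For $C\to A\to Z$, the dependent product $\Pi_AC$ has open part $\Pi_{A_o}C_o$ and family
\begin{equation}\label{eq:pi}
(\Pi_AC)^*(f)=\prod_{a:FA_o}\ \prod_{a^*:A^*(a)}C^*(a,a^*,f\,a),
\end{equation}
computed in $\cE/Z_c$. Indeed, a map from $Y$ to this object over $Z$ is a map $Y_o\times_{Z_o}A_o\to C_o$ over $A_o$ together with a section of $C^*$ over $Y_c\times_{Z_c}A_c$. This is the same as a map $Y\times_ZA\to C$ over $A$.

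\subsection{The strict setup}

Let $\cC$ be the $\infty$-category of triples $(s,\Gamma,x)$, where $s\in\cK$, where $\Gamma$ belongs to the \emph{ordinary} category of contexts of $\cS$, and where $x:s\to F_0\Gamma$. The projection $\pi:\cC\to\cK$ has a fully faithful right adjoint $s\mapsto(s,1)$. Hence restriction $\pi^*$ is fully faithful, and
\[
L=\mathbf a\,\pi_!:\PSh(\cC)\longrightarrow\cE
\]
is an accessible localization. Let $\iota$ be its right adjoint.

For a context $\Gamma$, define a presheaf of sets on $\cC$ by $|\Gamma|(s,\Delta,x)=\Hom_\cS(\Delta,\Gamma)$. It is represented by $(F_0\Gamma,\Gamma,\mathrm{id})$, so $L|\Gamma|\simeq F\Gamma$ naturally in $\Gamma$.

\begin{lemma}\label{lem:L}
The functor $L$ preserves pullbacks over objects of the form $\iota E$, and in particular finite products. It also preserves all pullbacks of the maps $|\Gamma.A|\to|\Gamma|$.
\end{lemma}
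\begin{proof}
Since $\mathbf a$ is left exact, it suffices to treat $\pi_!$. The functor $\pi$ is a cartesian fibration, so $(\pi_!X)(s)$ is the colimit of $X$ over the opposite of the fiber $\cC_s$. This fiber has finite products, so the colimit is sifted. On the fiber, $\iota E$ is constant with value $E(s)$. The first claim follows because sifted colimits commute with finite products in spaces over $E(s)$.

For the second claim, universality of colimits reduces us to pulling back along a map from a representable $(s,\Delta,x)$, given by $\sigma:\Delta\to\Gamma$. The pullback is represented by the object with components $s\times_{F_0\Gamma}F_0(\Gamma.A)$ and $\Delta.A\sigma$. It is preserved by $\pi$.
\end{proof}

Call $X\to Y$ \emph{$L$-cartesian} if $X\to Y\times_{\iota LY}\iota LX$ is an equivalence. By Lemma~\ref{lem:L}, the right adjoint of $L:\PSh(\cC)/Y\to\cE/LY$ is fully faithful. Its image consists of the $L$-cartesian maps, so
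\begin{equation}\label{eq:cartesian}
\{\text{$L$-cartesian maps into }Y\}\simeq\cE/LY.
\end{equation}
The same lemma shows that $L$-cartesian maps are stable under pullback and that $L$ preserves these pullbacks.

Present $\cC$ by a simplicial category, and let $\cM$ be its category of simplicial presheaves. Let $\cM_L$ be the left Bousfield localization of the injective model structure that presents $\cE$. We call its weak equivalences and fibrations \emph{local}, and also write $L$ for $\cM\to\cE$. Contexts form an ordinary category, so $\Gamma\mapsto|\Gamma|$ is a strict functor into the levelwise discrete objects of $\cM$. It preserves all limits that exist.

Call a map of $\cM$ \emph{sharp} if $L$ takes each of its strict pullback squares to a pullback square. Sharp maps are closed under composition and base change. A local equivalence between sharp maps over $\Theta$ remains a local equivalence after any base change $\Theta'\to\Theta$.

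\begin{lemma}\label{lem:sharp}\leavevmode
\begin{enumerate}
\item The local fibrations are the $L$-cartesian injective fibrations.
\item Local fibrations and the maps $|\Gamma.A|\to|\Gamma|$ are sharp.
\item If $p$ is sharp and $q$ is a local fibration into its domain, then $\Pi_pq$ is a local fibration and $L(\Pi_pq)\simeq\Pi_{Lp}Lq$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the retract argument of Bousfield and Friedlander~\cite{BF}. Given $f:X\to Y$, replace it by a local fibration between locally fibrant objects, and let $X'\to Y$ be the pullback of the replacement. By Lemma~\ref{lem:L}, $X\to X'$ is a local equivalence. It is a levelwise equivalence if $f$ is $L$-cartesian. Factor it as a monomorphism $X\to X''$ followed by a trivial fibration. Then $X''\to Y$ belongs to both classes in the statement. If $f$ belongs to either class, it lifts against $X\to X''$ and is thus a retract of $X''\to Y$.

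(2) Both kinds of map are levelwise Kan fibrations, so their strict pullbacks are pullbacks in $\PSh(\cC)$. We have seen that $L$ preserves these.

(3) By (2), $\cM_L$ is right proper, so its slices present the slices of $\cE$. Pullback along $p$ preserves monomorphisms and local equivalences, and presents pullback along $Lp$. Its right adjoint is therefore right Quillen and presents $\Pi_{Lp}$.
\end{proof}

The maps $|\Gamma.A|\to|\Gamma|$ need not be local fibrations. Their sharpness will be enough.

\section{The glued model}\label{sec:glued}

We now construct a strict model over $\cS$ whose types can be analyzed in $\Gl$. We reason in the extensional internal language of the $1$-topos $\cM$, writing $|A|$ for the family $|\Gamma.A|\to|\Gamma|$.

\subsection{Universes and eliminators}

Give the category of objects of $\cM_L$ equipped with an endomorphism the projective model structure. The numerals define a map $\bN\to|\N|$ that commutes with successor. Factor it as a projective trivial cofibration followed by a projective fibration:
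\[
\bN\longrightarrow\N^*\longrightarrow|\N|.
\]
Thus $\N^*$ has a zero and a successor lying strictly over the syntactic ones, and $L\N^*$ is the constant sheaf $\underline{\bN}$.

\begin{lemma}\label{lem:universes}
There are inaccessibles $\kappa_0<\kappa_1<\cdots$ and locally fibrant objects $V_0\subseteq V_1\subseteq\cdots$ with the following properties. Each $V_n$ is $\kappa_{n+1}$-small and carries a $\kappa_n$-small local fibration, which is the restriction of the one over $V_{n+1}$. This fibration has realignment for $\kappa_n$-small local fibrations. Its image under $L$ classifies the relatively $\kappa_n$-compact maps of $\cE$. We may take $\kappa_0$ as large as we wish.
\end{lemma}
\begin{proof}
Take $\kappa$ so large that $L$ and $\iota$ preserve $\kappa$-compact objects and that these are closed under finite limits. An $L$-cartesian map is then relatively $\kappa$-compact exactly when its image under $L$ is. Indeed, both conditions are local on the base, and over a representable base they ask that the total space be $\kappa$-compact.

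Let $W$ classify the relatively $\kappa$-compact maps of $\cE$, and let $U$ be as in Theorem~\ref{thm:shulman}. By~\eqref{eq:cartesian}, the object $\iota W$ classifies the relatively $\kappa$-compact $L$-cartesian maps. We get a monomorphism $\iota W\to U$ in $\PSh(\cC)$, which we present by an injective fibration $V\to U$. The object $V$ is locally fibrant, and the family pulled back from $U$ is a local fibration by Lemma~\ref{lem:sharp}.

Consider a realignment problem for $V$ along $Y_0\subseteq Y$. First solve it for $U$. The fibration $Y\times_UV\to Y$ is trivial, since the given family over $Y$ is $L$-cartesian. Its section over $Y_0$ therefore extends, which solves the problem.

Now choose $\kappa_n$ and $V_n$ by recursion. Factor a classifying map $V_n\to V_{n+1}$ as a monomorphism followed by a trivial fibration, and replace $V_{n+1}$ by the middle object. This preserves the other properties.
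\end{proof}

We take $\kappa_0$ larger than the sizes of $\cS$, $\N^*$, and the simplicial category presenting $\cC$. We also arrange that all subobjects of sheafified representables in $\cE$ are $\kappa_0$-compact.

By Lemma~\ref{lem:sharp}, the $\kappa_n$-small local fibrations are closed under $1$, $\Sigma$, $\Pi$, fiberwise simplicial path objects $\Path$, and products $\prod_{a:|A|}$ for $A:|\U_n|$. They include $\N^*\to|\N|$ and $V_m\to1$ for $m<n$. For each of these operations, the object of inputs at level $n$ is a subobject of the one at level $n+1$. Repeated realignment thus gives codes in $V_n$ for all these operations, strictly compatible with the inclusions $V_n\subseteq V_{n+1}$; compare~\cite{GSS}. We suppress the decoding isomorphisms.

\begin{lemma}\label{lem:elim}
Internally to $\cM$, there are operations that produce a section of a $V_n$-valued family $Q$ in each of the following cases.
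\begin{enumerate}
\item $Q$ is indexed by $\sum_{b:A}\Path_A(a,b)$, where $A:V_n$ and $a:A$, and a value is given at the constant path.
\item $Q$ is indexed by $\sum_{b:|A|}|\Id_A(a,b)|$, where $A:|\U_n|$ and $a:|A|$, and a value is given at $(a,\refl)$.
\item $Q$ is indexed by $\N^*$, and a value at zero and a successor step are given.
\end{enumerate}
The sections satisfy the corresponding computation rules strictly and do not depend on the level $n$.
\end{lemma}
\begin{proof}
Let $\Theta_n$ be the object of all inputs at level $n$, and let $Y_n\to\Theta_n$ be the domain of the generic $Q$. Put $\Theta_{-1}=Y_{-1}=\emptyset$.

In cases (1) and (2), the prescribed point gives a monomorphism $\Theta_n\to Y_n$. It is a local equivalence. In (1), this is contractibility of based path spaces. In (2), the map is a base change of $|\U_n.A|\to|\U_n.A.A.\Id_A|$, where $A$ is the generic type. That is a local equivalence between sharp maps over $|\U_n.A|$. By $2$-out-of-$3$, the inclusion $Y_{n-1}\cup\Theta_n\to Y_n$ is a local trivial cofibration. So we can choose the sections by induction on $n$.

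In case (3), we need an equivariant extension along
\[
(\Theta_{n-1}\times\N^*)\cup(\Theta_n\times\bN)\longrightarrow\Theta_n\times\N^*,
\]
where the section over $\Theta_n\times\bN$ is defined by recursion. As $L$ preserves products, the pushout product of a monomorphism and a local trivial cofibration $j$ is a local trivial cofibration. The maps $\bN\times j$ generate the projective trivial cofibrations, so the displayed map is one. The total space of $Q$, with the endomorphism given by the successor step, is a projective fibration over its codomain. Hence the extension exists.
\end{proof}

\subsection{The model and its comparison with the Artin gluing}

\begin{construction}
A context of $\cG$ is a context $\Gamma$ of $\cS$ with a map $\Gamma^*\to|\Gamma|$ in $\cM$. Substitutions are commuting squares. A type of level $n$ is a type $A\in\Ty_n(\Gamma)$ with a map $A^*:\Gamma^*\times_{|\Gamma|}|\Gamma.A|\to V_n$. A term is a term $a$ of $A$ with a section $a^*$ of $A^*(a)$ over $\Gamma^*$. Context extension takes the total space of $A^*$. Omitting the variable in $\Gamma^*$, we put
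\begin{align*}
1^*(x)&=1, &
(\Sigma_AC)^*(a,c)&=\textstyle\sum_{a^*:A^*(a)}C^*(a,a^*,c),\\
\U_n^*(A)&=|A|\to V_n, &
(\Pi_AC)^*(f)&=\textstyle\prod_{a:|A|}\prod_{a^*:A^*(a)}C^*(a,a^*,f\,a).
\end{align*}
Pairing, projections, abstraction, and application are those of $\cM$, so their equations hold strictly. Currying identifies the terms of the $n$th universe with the types of level $n$.

For $p:|\Id_A(a,b)|$, Lemma~\ref{lem:elim}(2) gives a map $\mathsf{tr}_p:A^*(a)\to A^*(b)$ such that $\mathsf{tr}_{\refl}$ is the identity. Put
\[
\Id_A(a,b)^*(p)=\Path_{A^*(b)}(\mathsf{tr}_p\,a^*,b^*),
\]
and let $\refl^*$ be the constant path. Given a motive $(C,C^*)$ and a base case $(d,d^*)$, consider
\[
Q(b,p)=\textstyle\prod_{b^*}\prod_{p^*}C^*\bigl(b,b^*,p,p^*,\mathsf J(d,b,p)\bigr).
\]
Lemma~\ref{lem:elim}(1) turns $d^*$ into an element of $Q(a,\refl)$, and Lemma~\ref{lem:elim}(2) extends this to a section of $Q$. This is the eliminator, and it computes strictly.

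Over $\N$ we take the family $\N^*$. Its eliminator is Lemma~\ref{lem:elim}(3) for $Q(x,x^*)=C^*(x,x^*,\mathsf{rec}(x))$, where $\mathsf{rec}$ is the eliminator of $\cS$.

All these definitions use fixed internal operations of $\cM$, so they commute strictly with substitution. Thus $\cG$ is a model of Martin-L\"of type theory, and forgetting the starred components is a strict morphism $\cG\to\cS$.
\end{construction}

Sending $(\Gamma,\Gamma^*)$ to $(\Gamma,\,L\Gamma^*\to F\Gamma)$ defines a functor $\sem{-}$ from the contexts of $\cG$ to $\Gl$.

\begin{theorem}\label{thm:gluing}\leavevmode
\begin{enumerate}
\item The functor $\sem{-}$ preserves the empty context and pullbacks of projections. It takes $\Sigma$, $\Pi$, and $\Id$ to composites, dependent products, and diagonals. The closed part of $\sem{\N}$ is $\underline{\bN}$, mapped to $F\N$ by the numerals.
\item The object $\sem{\U_n}$ classifies the maps whose open part is classified by $\U_n$ and whose closed part is relatively $\kappa_n$-compact.
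\item Let $A$ be a closed type of $\cG$, and let $a$ be a closed term of its underlying type in $\cS$. If $\sem{A}$ has a global point with open part $a$, then $a$ lifts to a term of $\cG$.
\item The axioms of $\HoTT$ lift from $\cS$ to $\cG$, and $\sem{-}$ takes propositional truncations to images.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The starred component of a projection is a composite of sharp maps, so $L$ preserves its pullbacks. The claims about $\Sigma$ and $\N$ hold by construction. By Lemma~\ref{lem:sharp}(3), $L$ takes the definition of $(\Pi_AC)^*$ to~\eqref{eq:pi}. For identity types, we must see that reflexivity is a local equivalence on starred components. The projection from tuples $(a,a^*,b,p,b^*,p^*)$ to tuples $(a,a^*,b,p)$ is a trivial fibration. The inclusion of the pairs $(a,a^*)$ into the latter is a local equivalence, as in Lemma~\ref{lem:elim}(2). Now use $2$-out-of-$3$.

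(2) By Lemmas~\ref{lem:sharp}(3) and~\ref{lem:universes}, a map $Z\to\sem{\U_n}$ consists of a map $Z_o\to\U_n$, classifying some $A_o$, and a relatively $\kappa_n$-compact family over $Z_c\times_{FZ_o}FA_o$. Since $\U_n$ is univalent in $\cS$, these data form a full subgroupoid of the objects over $Z$. The map $FA_o\to FZ_o$ is relatively $\kappa_0$-compact. So the size condition is equivalent to relative $\kappa_n$-compactness of $A_c\to Z_c$.

(3) The locally fibrant object $A^*(a)$ presents the fiber of the closed part over $Fa$. It has a global point in $\cE$, and hence in $\cM$, where $1$ is cofibrant.

(4) By (3), it suffices that each axiom be true in $\Gl$. Function extensionality holds in any locally cartesian closed $\infty$-category, and univalence follows from (2). Pushouts in $\Gl$ are stable under pullback, so they have the internal universal property. They are componentwise, so by (2) they remain in the universe of the given span. Finally, the image of a family classified by $\sem{\U_n}$ is again classified by it. The image and the interpreted truncation thus have the same universal property.
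\end{proof}

From now on, we omit the brackets $\sem{-}$.

\section{Stages}\label{sec:stages}

We choose the site of Assumption~\ref{ass:site} and explain how to test a statement in $\Gl$ at its objects.

\subsection{Infinite contexts}

Let $\cP\subseteq\mathrm{Pro}(\cS_\infty)$ consist of the limits of towers of objects of $\cS_\infty$. It is closed under finite limits and limits of towers, and it has levelwise finite coproducts. For a tower $(X_j)$ in $\cP$ and $Y\in\cS_\infty$, we have
\begin{equation}\label{eq:compact}
\Map(\lim\nolimits_jX_j,\,Y)\simeq\colim\nolimits_j\Map(X_j,Y).
\end{equation}
A \emph{type over} $X\in\cP$ is a base change $X.T\to X$ of a map of $\cS_\infty$. By~\eqref{eq:compact}, finitely many types, terms, and identifications over $X$ all come from one finite context. We may therefore reason about them in any theory of which $\cS$ is a model.

After reindexing, any map $X'\to X$ in $\cP$ is the limit of a map of towers $X'_j\to X_j$ in $\cS_\infty$. Thus $X'\simeq\lim_j(X\times_{X_j}X'_j)$ is the limit of a tower of types over $X$.

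\begin{definition}
A finite family $(X_i\to X)$ in $\cP$ is \emph{conservative} if, for every $Y\to X$ in $\cP$, a proposition over $Y$ holds whenever it holds over each $Y\times_XX_i$.
\end{definition}

Conservative families are closed under base change and composition.

\begin{lemma}\label{lem:conservative}\leavevmode
\begin{enumerate}
\item If $\trunc{T_1+\dots+T_k}$ holds over $X$, then $(X.T_i\to X)$ is conservative.
\item If a conservative map $X'\to X$ factors through $X.T$, then $\trunc T$ holds over $X$.
\item If $(X_j)$ is a tower over $X$ and each $X_j\to X$ is conservative, then so is $\lim_jX_j\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is elimination of truncation, and (2) is the definition applied to $\trunc T$. For (3), a proposition over $Y$ that holds over $\lim_j(Y\times_XX_j)$ holds over some $Y\times_XX_j$ by~\eqref{eq:compact}.
\end{proof}

In (3), the transition maps $X_{j+1}\to X_j$ need not be conservative. Both of our choice arguments depend on this.

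\subsection{Elements at a stage}

Fix an algebraic theory $\bT$, a closed $\bT$-model $R$ in the sets of $\cS$, and an essentially small class of ordinary $\bT$-models closed under finite colimits.

\begin{definition}
A \emph{stage} $s=(X,B)$ consists of $X\in\cP$, a model $B$ in the given class, and a homomorphism $\varepsilon:B\to\Map(X,R)$. A map $(X',B')\to(X,B)$ consists of maps $X'\to X$ and $B\to B'$ compatible with $\varepsilon$. We also write $X_s$ and $B_s$ for the components of $s$.
\end{definition}

Let $\cK$ be the $\infty$-category of stages. Its finite limits are given by limits of contexts and colimits of algebras. Put $F_0Y=(Y,B_0)$, where $B_0$ is the initial model. This functor is left exact, and $F_0Y$ represents $s\mapsto\Map(X_s,Y)$.

\begin{assumption}\label{ass:covers}
The topology on $\cK$ comes from a pretopology of finite families whose underlying families of contexts are conservative.
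\end{assumption}

\begin{definition}
For $Z\in\Gl$, the space of \emph{elements of $Z$ at $s$} is
\[
\widehat Z(s)=Z_c(s)\times_{(FZ_o)(s)}\Map(X_s,Z_o).
\]
The last component of an element is its \emph{underlying term}. A proposition $\varphi\hookrightarrow Z$ \emph{holds} at an element of $Z$ if that element lifts to $\widehat\varphi$.
\end{definition}

The functor $Z\mapsto\widehat Z$ preserves finite limits, and $\mathbf a\widehat Z\simeq Z_c$.

\begin{lemma}\label{lem:elements}\leavevmode
\begin{enumerate}
\item If $Z_o$ is a set, then $\widehat Z\simeq Z_c$. In particular, each element of $\N$ is locally a numeral.
\item A proposition that holds on a cover of $s$ holds at $s$.
\item A map $W\to Z$ is surjective exactly when its open part is surjective and every element of $Z$ lifts to $W$ on some cover.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z_o$ is a set, then conservativity makes $s\mapsto\Map(X_s,Z_o)$ a separated presheaf. It thus embeds in $FZ_o$, which gives (1). For (2), use the sheaf condition on the closed part and conservativity on the open part. Part (3) holds because a map of presheaves becomes surjective after sheafification exactly when it is locally surjective.
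\end{proof}

Suppose that a sentence $\prod_{z:Z}\trunc{W(z)}$ holds in $\cS$. By (3), it holds in $\Gl$ as soon as, for each element $z$, we can find elements of $W(z)$ on a cover. To do so we need to know the elements of dependent products.

Given $A\to Z$ and $z\in\widehat Z(s)$, let $\widehat A_z\to y(s)$ be the pullback of $\widehat A$. We say that a stage $s'$ \emph{represents $A$ at $z$} if $\widehat A_z\simeq y(s')$ and the underlying term of the generic element induces an equivalence $X_{s'}\simeq X_s\times_{Z_o}A_o$. Part (1) of the next lemma is the glued counterpart of the description of products over locally representable types in~\cite[Appendix~A]{CHS}.

\begin{lemma}\label{lem:products}
Let $C\to A\to Z$ be maps in $\Gl$, and let $z\in\widehat Z(s)$.
\begin{enumerate}
\item If $s'$ represents $A$ at $z$, then evaluation identifies the elements of $\Pi_AC$ over $z$ with the elements of $C$ at $s'$ over the generic element.
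\item If $A=Z\times\N$, then an element of $\Pi_AC$ over $z$ is a term $f$ of its open part over $X_s$, together with, for each $m\in\bN$, a lift of $f(\bar m)$ to an element of $C(\bar m)$ at $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:pi}, an element consists of a term $f$ over $X_s$ and a section of the family $C^*(a,a^*,f\,a)$ over $\mathbf ay(s)\times_{Z_c}A_c\simeq\mathbf a\widehat A_z$. In (1), the term $f$ is the same as a term of $C_o$ over $X_{s'}$. By Yoneda, the section is a lift of this term to an element at $s'$. In (2), $\mathbf a\widehat A_z$ is the coproduct of copies of $\mathbf ay(s)$ indexed by the numerals.
\end{proof}

\section{Applications to synthetic mathematics}\label{sec:applications}

We list four theories, choose a topology for each, and lift their axioms to the glued model. Canonicity then follows from initiality.

\subsection{Statement of the axioms}

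\emph{Dependent choice} ($\DC$) says that, for a tower of surjections $E_{m+1}\to E_m$ indexed by $m:\N$, the projection $\lim E\to E_0$ is surjective. The types $E_m$ need not be sets.

Let $\bT$ have finitely many operations and equations, and add to $\HoTT$ a constant $R$ for a $\bT$-model in a set of $\U_0$. For an $R$-algebra $A$, put $\Spec A=\Hom_R(A,R)$. The theory $\Dual$ has the following axioms from~\cite[\S6.3]{CHS}, for all finitely presented $A$.
\begin{description}
\item[Duality.] Evaluation $A\to R^{\Spec A}$ is an equivalence.
\item[Projectivity.] For $P$ over $\Spec A$, $\prod_x\trunc{P(x)}$ implies $\trunc{\prod_xP(x)}$.
\item[Constancy.] The map $\N\to\N^{\Spec A}$ is an equivalence.
\end{description}

For \emph{synthetic algebraic geometry} ($\SAG$)~\cite{CCH}, $\bT$ is the theory of commutative rings. The axioms are duality and the following two.
\begin{description}
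\item[Locality.] We have $0\ne1$ in $R$, and if $x+y$ is invertible then $x$ or $y$ is.
\item[Zariski local choice.] If $\prod_{x:\Spec A}\trunc{P(x)}$, then there merely are $h_1,\dots,h_k:A$ generating the unit ideal and a section of $P$ over each $D(h_i)=\{x\mid x(h_i)\text{ is invertible}\}$.
\end{description}

For \emph{synthetic Stone duality} ($\SSD$)~\cite{CCGM}, $\bT$ is the theory of Boolean algebras and $R$ is the type $2$. The axioms are $\DC$, duality for countably presented algebras, and the following two, in which $A$ and $A'$ are countably presented.
\begin{description}
\item[Surjections.] A homomorphism $A\to A'$ is injective exactly when $\Spec A'\to\Spec A$ is surjective.
\item[Local choice.] If $\prod_{x:\Spec A}\trunc{P(x)}$, then there merely are $A'$, a surjection $q:\Spec A'\to\Spec A$, and an element of $\prod_xP(q\,x)$.
\end{description}

Until Section~\ref{sec:canonicity}, $\cS$ is any small contextual model of $\Dual$, $\Dual+\DC$, $\SAG$, or $\SSD$.

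\subsection{The sites and the generic model}

The algebra of a stage is finitely presented in the first three cases and countable for $\SSD$. The covers of $(X,B)$ are as follows.
\begin{itemize}
\item For $\Dual$, they are the equivalences.
\item For $\Dual+\DC$, they are the single maps $(X',B)\to(X,B)$ that are the identity on $B$ and have $X'\to X$ conservative.
\item For $\SAG$, they are the families $\bigl(X.(\varepsilon b_i\text{ is invertible}),\,B[1/b_i]\bigr)$, where $b_1,\dots,b_k$ generate the unit ideal and $k\ge0$.
\item For $\SSD$, they are the finite families $(X_i,B_i)$ such that $(X_i\to X)$ is conservative and $B\to\prod_iB_i$ is injective.
\end{itemize}
Each class is closed under base change and composition. For $\SSD$, this uses that every module over a Boolean ring is flat. The Zariski covers are conservative by locality in $\cS$. So Assumption~\ref{ass:covers} holds.

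In the first two cases, the constant presheaf $\bN$ is a sheaf, so $\widehat\N(s)=\bN$. In the last two cases, $\widehat\N(s)$ is the set of locally constant $\bN$-valued functions on the ordinary prime spectrum of $B_s$. Indeed, these functions descend along open covers and along finite jointly surjective families of profinite sets, so they form a sheaf. It is the sheafification of $\bN$, because partitions into idempotents give covers and a stage with zero algebra has the empty cover. The terminal stage is $\top=(1,B_0)$, and the spectra of $\mathbb Z$ and $2$ are connected. In all four cases, therefore,
\begin{equation}\label{eq:global}
\widehat\N(\top)=\bN.
\end{equation}

In the first three cases, $G(s)=B_s$ is a sheaf of $\bT$-models, and $\varepsilon$ induces a homomorphism $G\to FR$. This is a $\bT$-model in $\Gl$ with open part $R$. By Theorem~\ref{thm:gluing}(2,3), it gives a lift of the constant $R$ to $\cG$. For $\SSD$, the computation of $\widehat\N$ identifies $\widehat2(s)$ with $B_s$. So in all cases
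\begin{equation}\label{eq:R}
\widehat R(s)=B_s,\qquad\text{with underlying terms given by }\varepsilon.
\end{equation}

\begin{remark}\label{rem:single}
For $\SSD$, a cover $(t_i\to s)$ gives a single cover $t=(\coprod_iX_{t_i},\prod_iB_{t_i})\to s$. The $t_i$ are subobjects covering $t$, and their pairwise intersections have the empty cover. So every sheaf takes $t$ to the product of its values at the $t_i$. The same is true of $s\mapsto\Map(X_s,Y)$, and hence of every $\widehat Z$. An element that exists on some cover therefore exists on a single cover.
\end{remark}

\subsection{Local representability of spectra}

A finite presentation of an $R$-algebra consists of a \emph{shape} and a tuple $p:R^d$. The shape is a finite list of equations in $d$ parameters and some unknowns $x$, and it is coded by a natural number. By Lemma~\ref{lem:elements}(1), when testing an axiom at $s=(X,B)$ we may assume that this code is a numeral. By~\eqref{eq:R}, $p$ is then a tuple in $B^d$. Write $A_p$ for the presented $R$-algebra, $\Sp(p)$ for its spectrum, and $B_p$ for the $B$-algebra with the same presentation. The type $\Sp(p)$ is the set of solutions of the equations.

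For $\SSD$, let $\bF$ be the free Boolean algebra on $x_0,x_1,\dots$, coded by natural numbers with primitive recursive operations. Every countably presented algebra is merely of the form $A_p=\bF/(p_m)_{m:\N}$ with $p:\N\to\bF$. Its spectrum is
\[
\Sp(p)=\{\alpha:2^\N\mid\forall m.\ p_m(\alpha)=0\}.
\]
The elements of $\bF$ at $s$ are the locally constant $\bF$-valued functions on the spectrum of $B$. These form the Boolean polynomial algebra $B[x]$. By Lemma~\ref{lem:products}(2), an element $p$ of $\bF^\N$ is a term of this type over $X$ together with polynomials $p_m\in B[x]$ giving its values at numerals. Put $B_p=B[x]/(p_m)_{m\in\bN}$.

In either case, define the stage
\[
s.p=(X.\Sp(p),\,B_p).
\]
Its context uses the underlying term of $p$, and $\varepsilon(x_m)$ is the $m$th coordinate of the generic point.

\begin{lemma}\label{lem:representable}
The stage $s.p$ represents $\Sp$ at $p$.
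\end{lemma}
\begin{proof}
Let $t\to s$. In the finite case, $\Sp(p)$ is a finite limit of copies of $R$. Its elements at $t$ are thus the solutions in $B_t$, that is, the $B$-algebra maps $B_p\to B_t$. Each determines a unique compatible map $X_t\to X.\Sp(p)$ over $X$.

In the countable case, apply Lemma~\ref{lem:products}(2) to $2^\N$ and to the quantifier $\forall m$. An element at $t$ consists of a term $\alpha:\Sp(p)$ over $X_t$ and elements $\beta_m\in B_t$ such that $\varepsilon\beta_m=\alpha(\bar m)$ and $p_m(\beta)=0$ for all $m\in\bN$. Here internal and external evaluation of polynomials agree, since locally a polynomial is a fixed expression in finitely many variables. These data are exactly a map $t\to s.p$ over $s$.
\end{proof}

\subsection{Verification of the axioms}

The open part of each axiom holds by our assumption on $\cS$. It remains to check the condition on elements in Lemma~\ref{lem:elements}(3).

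\begin{proposition}\label{prop:duality}
In all four cases, duality holds in $\Gl$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:products}(1) and~\ref{lem:representable}, the elements of $R^{\Sp(p)}$ at $s$ form the set $\widehat R(s.p)=B_p$. Each is given by a polynomial with coefficients in $B$, so evaluation is surjective.

For injectivity, take two elements of $A_p$ with the same evaluation. On a cover, they are given by polynomials $h,h'$ of fixed shapes, with coefficients in the algebra of the stage. Rename that stage $s$. Then $h=h'$ in $B_p$. This equality has a finite equational derivation from the relations of $p$ and equations that hold in $B$. By~\eqref{eq:R}, the latter hold in $R$ at $s$. The same derivation, read in type theory, shows that $h=h'$ in $A_p$ at $s$.
\end{proof}

\begin{proposition}
For $\Dual$ and $\Dual+\DC$, constancy and projectivity hold in $\Gl$. For $\SAG$, locality and Zariski local choice hold in $\Gl$.
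\end{proposition}
\begin{proof}
On elements, the map in the constancy axiom is $\widehat\N(s)\to\widehat\N(s.p)$. This is the identity of $\bN$, so the closed part of the map is an equivalence.

For locality, if $0=1$ in $B$ then $s$ has the empty cover. If $x+y$ is invertible in $B$, then $x,y$ define the required cover.

For the choice axioms, suppose that $\prod_x\trunc{P(x)}$ holds at $s$. Then $\trunc P$ holds at the generic element at $s.p$, so $P$ has elements on a cover of $s.p$. For $\Dual$, Lemma~\ref{lem:products}(1) now gives a section of $P$ at $s$.

For $\Dual+\DC$, write the context of the cover as $\lim_jX.\Sp(p).T_j$. By Lemma~\ref{lem:conservative}(2) and projectivity in $\cS$, each $\Pi_{\Sp(p)}T_j$ is merely inhabited over $X$. So
\[
s'=\bigl(\lim\nolimits_jX.\Pi_{\Sp(p)}T_j,\ B\bigr)
\]
covers $s$. By evaluation, $s'.p\to s.p$ factors through the given cover. Thus $P$ has a section at $s'$.

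For $\SAG$, the cover is given by polynomials $h_i$ over $B$ that generate the unit ideal of $B_p$. As in Proposition~\ref{prop:duality}, they generate the unit ideal of $A_p$ at $s$. Each $D(h_i)$ is itself a spectrum, represented by the $i$th member of the cover. Lemma~\ref{lem:products}(1) gives the required sections at $s$.
\end{proof}

\begin{proposition}\label{prop:dc}
For $\Dual+\DC$ and $\SSD$, dependent choice holds in $\Gl$.
\end{proposition}
\begin{proof}
Suppose that we are given, at $s=(X,B)$, a tower $E$ of surjections and an element $e_0$ of $E_0$. Use Lemma~\ref{lem:elements}(3) and Remark~\ref{rem:single} to choose single covers $\cdots\to s_1\to s_0=s$ and elements $e_m$ of $E_{\bar m}$ at $s_m$, with a path from the image of $e_{m+1}$ to the restriction of $e_m$.

Let $\Lambda$ and $T_m$ be the underlying types over $X$ of $\lim E$ and $E_{\bar m}$. The type $\lim E$ is an equalizer of two maps between products over $\N$. So, by Lemma~\ref{lem:products}(2), its space of elements at a stage $t$ over $s$ is
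\begin{equation}\label{eq:limit}
\Map_X(X_t,X.\Lambda)\times_{\lim_m\Map_X(X_t,\,X.T_m)}\lim\nolimits_m\widehat{E_{\bar m}}(t).
\end{equation}
The underlying terms of the $e_m$ and of the chosen paths give a map of towers $X_{s_m}\to X.T_m$. Put
\[
t=\Bigl(\lim\nolimits_m\bigl(X_{s_m}\times_{X.T_m}X.\Lambda\bigr),\ \colim\nolimits_mB_{s_m}\Bigr).
\]
Each $\Lambda\to T_m$ is surjective, by $\DC$ in $\cS$ applied to a shifted tower. Thus each member of the displayed tower is conservative over $X$. So is its limit, by Lemma~\ref{lem:conservative}(3). The map $B\to B_t$ is an isomorphism for $\Dual+\DC$ and is injective for $\SSD$. Hence $t\to s$ is a cover. The projection to $X.\Lambda$ and the restrictions of the $e_m$ define a point of~\eqref{eq:limit} over $e_0$.
\end{proof}

\begin{proposition}
For $\SSD$, the surjections axiom holds in $\Gl$.
\end{proposition}
\begin{proof}
We first verify, for $p:\bF^\N$, the implication
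\begin{equation}\label{eq:complete}
(\forall m.\ p_0\vee\dots\vee p_m\ne1)\ \longrightarrow\ \trunc{\Sp(p)}.
\end{equation}
It holds in $\cS$, by the surjections axiom for $2\to A_p$. Suppose that its premise holds at $s=(X,B)$. Then $X.\Sp(p)\to X$ is conservative. If $b\in B$ vanishes in $B_p$, then $b\le p_0\vee\dots\vee p_m$ for some $m\in\bN$. This join differs from $1$ at every point of the spectrum of $B$, so $b=0$. Hence $s.p\to s$ is a cover, and it carries an element of $\Sp(p)$.

The rest of the argument takes place in type theory, using~\eqref{eq:complete}, duality, and $\DC$. Let $g:A_p\to A_q$ be injective and let $\alpha:\Sp(p)$. By countable choice, pick $h_m:\bF$ representing $g(x_m+\alpha_m)$. The fiber over $\alpha$ is the spectrum of $\bF/(q_m,h_m)_m$. If a finite join of these relations were $1$, then $g(b)=1$ for some finite join $b$ of elements $x_m+\alpha_m$. This would give $b=1$, although $b(\alpha)=0$. So the fiber is merely inhabited by~\eqref{eq:complete}. Conversely, a surjection of spectra induces an injection of algebras by duality.
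\end{proof}

It remains to prove local choice. A cover of $s.p$ can involve infinitely many syntactic choices, while the axiom asks for one spectrum. Moreover, the relations of this spectrum at numerals must be polynomials over the algebra of a stage. We achieve both by prescribing longer and longer initial segments of its presentation. The generators and relations supplied by the syntactic axiom are placed after the prescribed segment.

\begin{lemma}\label{lem:refine}
For $\SSD$, let $p$ be an element of $\bF^\N$ at $s$ and let $t\to s.p$ be a single cover. There are a cover $s'\to s$, an element $v$ of $\bF^\N$ at $s'$, and a map $s'.v\to t$ over $s$ such that the induced map $s'.v\to s'.p$ is a cover.
\end{lemma}
\begin{proof}
Write $s=(X,B)$, and choose a presentation
\[
B_t=B[x_0,x_1,\dots]/(v_0,v_1,\dots).
\]
Write $X_t=\lim_jX.E_j$ for a tower of types $E_j$ over $X$ with compatible maps to $\Sp(p)$. These maps are surjective by Lemma~\ref{lem:conservative}(2).

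Choose integers $k_0<k_1<\cdots$ such that $v_0,\dots,v_{j-1}$ involve only variables $x_m$ with $m<k_j$. By~\eqref{eq:compact}, we may pass to a subsequence of the tower so that the following hold for each $j$. For $m<k_j$, the Boolean $\varepsilon(x_m)$ comes from a function $\xi_m:E_j\to2$, compatibly with the earlier choices. For $i<j$, we have $v_i(\xi)=0$ on $E_j$.

Let $W_j$ be the type over $X$ of pairs $w:\bF^\N$ and $f:\Sp(w)\to E_j$ such that
\begin{enumerate}
\item $w(\bar\imath)=v_i$ for $i<j$;
\item $\xi_m(f\alpha)=\alpha(\bar m)$ for all $\alpha:\Sp(w)$ and $m<k_j$;
\item the composite $\Sp(w)\to E_j\to\Sp(p)$ is surjective.
\end{enumerate}
Composition with $E_{j+1}\to E_j$ makes the $W_j$ into a tower.

We show, reasoning in $\SSD$ over $X$, that each $W_j$ is merely inhabited. Local choice gives $u:\bF^\N$ and $g:\Sp(u)\to E_j$ whose composite to $\Sp(p)$ is surjective. Put $k=k_j$. By duality, choose $h_0,\dots,h_{k-1}:\bF$ representing the functions $\xi_m\circ g$. Let $\sigma$ be the substitution $x_m\mapsto x_{m+k}$, and let $w$ be the sequence
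\[
v_0,\ \dots,\ v_{j-1},\quad x_0+\sigma h_0,\ \dots,\ x_{k-1}+\sigma h_{k-1},\quad\sigma u_0,\ \sigma u_1,\ \dots
\]
The map $\beta\mapsto(h_0(\beta),\dots,h_{k-1}(\beta),\beta_0,\beta_1,\dots)$ is a bijection from $\Sp(u)$ to the solutions of the last two groups of relations. These solutions also satisfy the first group, since $v_i(\xi(g\beta))=0$. So we have a bijection $\Sp(u)\to\Sp(w)$. Composing its inverse with $g$ gives a map $f$ satisfying (1)--(3).

By Lemma~\ref{lem:conservative}, $X'=\lim_jX.W_j$ is conservative over $X$. Thus $s'=(X',B)$ covers $s$. By (1), the generic term $w$ over $X'$ and the polynomials $v_i$ form an element $v$ of $\bF^\N$ at $s'$. We have
\[
s'.v=(X'.\Sp(w),\,B_t).
\]
The generic functions $f$ assemble to a map $X'.\Sp(w)\to X_t$. By (2), this map and the identity of $B_t$ form a map of stages $s'.v\to t$ over $s$. Finally, $s'.v\to s'.p$ is conservative on contexts by (3), and its map of algebras is the injection $B_p\to B_t$.
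\end{proof}

\begin{proposition}\label{prop:local}
For $\SSD$, local choice holds in $\Gl$.
\end{proposition}
\begin{proof}
Suppose that $\prod_{x:\Sp(p)}\trunc{P(x)}$ holds at $s$. Then $P$ has an element on a single cover $t\to s.p$. Take $s'$ and $v$ from Lemma~\ref{lem:refine}. Restricting along $s'.v\to t\to s.p$ gives an element of $\sum_{x:\Sp(p)}P(x)$ at $s'.v$. By Lemma~\ref{lem:products}(1), this amounts to elements $q:\Sp(v)\to\Sp(p)$ and $e:\prod_xP(q\,x)$ at $s'$.

The fiber of $q$ over the generic element at $s'.p$ has an element on the cover $s'.v$. By Lemma~\ref{lem:elements}(2), this fiber is merely inhabited at $s'.p$. By Lemma~\ref{lem:products}(1) again, $q$ is surjective at $s'$.
\end{proof}

\subsection{Canonicity}\label{sec:canonicity}

\begin{theorem}[Homotopy canonicity]\label{thm:canonicity}
Consider any of the theories $\SAG$, $\SSD$, $\Dual$, $\Dual+\DC$, and $\HoTT+\DC$. For every closed term $t:\N$, there is a unique $n\in\bN$ such that the theory proves $t=\bar n$. The number and the proof can be computed from a derivation of $t$.
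\end{theorem}
\begin{proof}
Consider one of the first four theories. By Propositions~\ref{prop:duality}--\ref{prop:local} and Theorem~\ref{thm:gluing}, all its constants lift along $\cG\to\cS$. So this projection is a strict morphism of models of the whole theory.

Take $\cS$ to be the syntax. By initiality, the projection has a section. Every closed term is thus the underlying term of an element at $\top$. By~\eqref{eq:global}, the element attached to $t$ is a numeral $n$. So $t$ and $\bar n$ are homotopic in $\cS_\infty$, which means that they are provably equal.

For uniqueness, take $\cS$ to be the terminal contextual model instead. Equation~\eqref{eq:global} still holds, so $\cG$ is a model in which distinct numerals are not identified. The algorithm enumerates derivations until it finds one of the form $t=\bar n$.

Finally, let $\bT$ have one constant and the equation $x=y$. The axioms of $\Dual$ are provable for $R=1$. Substituting $1$ for $R$ therefore retracts $\Dual+\DC$ onto $\HoTT+\DC$, which gives the last case.
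\end{proof}

In particular, whenever a nontrivial model such as that of~\cite{CHS} evaluates $t$ to a numeral, the theory itself proves that answer. Also, every closed term $\N\to\N$ defines a computable function. The same section of $\cG\to\cS$ gives information at other types.

\begin{theorem}\label{thm:witnesses}
Let $A$ be a closed type and $P$ a closed family of propositions over $\N$.
\begin{enumerate}
\item If $\Dual$ proves $\trunc A$, then $A$ has a closed term.
\item If $\Dual+\DC$ or $\HoTT+\DC$ proves $\exists n.\,P(n)$, then it proves $P(\bar n)$ for some $n\in\bN$.
\item If $\SSD$ proves $\exists n.\,P(n)$, then it proves $P(\bar0)\vee\dots\vee P(\bar n)$ for some $n\in\bN$.
\item If $\SAG$ proves $\trunc A$, then there are integers $m_1,\dots,m_k$ with greatest common divisor $1$ and closed terms of the types $(m_i\text{ is invertible in }R)\to A$.
\item In $\SAG$, let $S\subseteq R^k$ be defined by finitely many polynomial equations over $\mathbb Z$. Every closed term $S\to R$ is provably equal to a polynomial with integer coefficients.
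\end{enumerate}
\end{theorem}
\begin{proof}
A proof of $\trunc A$ gives an element of $\trunc A$ at $\top$, and hence elements of $A$ on a cover of $\top$. Their underlying terms give (1) and (4). For $A=\sum_nP(n)$, refine the cover so that the first components are numerals. By conservativity, the disjunction of the corresponding instances of $P$ is provable. This gives (3). It also gives (2), since there the cover has one member and we can use the retraction above. For (5), the term defines an element of $R^S$ at $\top$. As in Proposition~\ref{prop:duality}, this is an element of the coordinate ring of $S$ over $\mathbb Z$.
\end{proof}

\begin{remark}
Part (3) cannot be improved to a single disjunct. Take a recursively inseparable pair $I,J$ of recursively enumerable sets, presented so that they are provably disjoint. Since $\SSD$ proves LLPO~\cite{CCGM}, it proves $\bar e\notin I\vee\bar e\notin J$ for each $e$. If one disjunct were always provable, proof search would separate $I$ from $J$. Thus $\SSD$ has homotopy canonicity without having the disjunction property.
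\end{remark}

\begin{remark}
Both theorems remain true if propositional resizing is added as an axiom. Every monomorphism of $\cE$ is relatively $\kappa_0$-compact, so resizing passes from $\cS$ to $\Gl$ by Theorem~\ref{thm:gluing}(2).
\end{remark}

\end{document}
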